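\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\begin{document}
\title{Short proofs of Voisin's theorems on cohomology algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The cohomology algebra of a compact K\"ahler manifold has a Hodge
decomposition which respects products, and any K\"ahler class polarizes it.
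Although these data are not topological, their existence is a property of
the algebra alone. In \cite{voisin}, Voisin showed that Hodge structures
descend to the factors of a product and to the base of a projective bundle.
She also showed that a polarized Hodge structure does not suffice for an
algebra to come from a K\"ahler manifold.

Our aim is to give simpler proofs of these three results. The first two are
Theorems 0.1 and 0.2 of \cite{voisin}. They hold with rational or real
coefficients; the definitions are recalled in section \ref{sec1}.

\begin{theo}\label{product}
Let $A$ and $B$ be cohomology algebras, at least one of which vanishes in
degree $1$. Suppose that $M=A\otimes B$ is given a polarized Hodge
structure. Then both factors have even dimension, and this structure is the
tensor product of polarized Hodge structures on $A$ and on $B$.
\end{theo}

\begin{theo}\label{bundle}
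Let $X$ be a compact connected oriented manifold whose cohomology is
generated by classes of degree at most $2$, and let $E\rightarrow X$ be a
complex vector bundle with $\det E$ trivial. For every Hodge structure on
the algebra $H^*(\PP(E))$, the subalgebra $H^*(X)$ is a sub-Hodge structure,
and the classes $c_j(E)$ and $h=c_1(\mathcal{O}_{\PP(E)}(1))$ are Hodge
classes.
\end{theo}

The third is Theorem 4.1 of \cite{voisin}, in the strong form established
there.

\begin{theo}\label{main}
There is a compact symplectic manifold $X$ with the following properties.
\begin{enumerate}
\item The algebra $H^*(X,\Q)$ carries a polarized Hodge structure.
\item The algebra $H^*(X,\R)$ is that of a complex projective manifold.
\item No compact K\"ahler manifold has rational cohomology algebra
isomorphic to $H^*(X,\Q)$.
\end{enumerate}
\end{theo}

The only earlier proofs known to us are Voisin's. For the first two theorems
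she detects sub-Hodge structures as irreducible components of algebraic
sets, by a lemma of Deligne. She then argues by induction on the degree and
duality for products, and with Gysin maps and Segre classes for bundles. We
use instead the derivation which generates the circle action of the Hodge
structure. Theorem \ref{product} then comes down to one formula,
(\ref{kernel}) below, which describes the primitive classes of $A$ inside
$M$. Theorem \ref{bundle} follows by differentiating the equation satisfied
by $h$. This is done in section \ref{sec2}.

The largest saving is in Theorem \ref{main}, proved in section \ref{sec3}.
Voisin's example has real dimension at least $54$. Its projective model is
obtained from algebraic K\"unneth components and the Chern character
isomorphism. The obstruction combines a Galois-theoretic computation of Hodge
classes with the results of \cite{imrn} on coherent sheaves, which rest on the
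Hermite--Einstein metrics of Bando and Siu \cite{bandosiu}. We keep her
strategy: record classes on a torus as Chern classes of projective bundles,
and apply Riemann--Roch along the Albanese map of a hypothetical K\"ahler
model. However, none of the other ingredients just listed is needed. Our
manifold is an explicit $(\PP^1)^5$-bundle over a real torus of dimension
$8$, made from five line bundles. The obstruction is the elementary fact
that on a surface without curves, a vector bundle of rank $\rho$ has at most
$\rho$ independent sections.

\section{Hodge structures and derivations}\label{sec1}

\subsection{Definitions}

We follow the conventions of \cite{voisin}. A {\it cohomology algebra} of
dimension $m$ is a finite dimensional graded commutative algebra
$M=M^0\oplus\ldots\oplus M^m$ over $\Q$ or $\R$, with unit, such that $M^0$
and $M^m$ have rank one and all the pairings
$M^k\otimes M^{m-k}\rightarrow M^m$ are perfect.

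\begin{Defi}
A Hodge structure on $M$ consists of decompositions
$M^k_\C=\bigoplus_{p+q=k}M^{p,q}$ such that
$$\overline{M^{p,q}}=M^{q,p},\qquad
M^{p,q}\cdot M^{p',q'}\subset M^{p+p',q+q'}.$$
The elements of $M^{2k}\cap M^{k,k}$ are called Hodge classes.
\end{Defi}

Let $m=2n$. A class $\omega\in M^2_\R$ has the {\it Lefschetz property} if
$\omega^{n-k}:M^k_\R\rightarrow M^{2n-k}_\R$ is bijective for all $k\leq n$.
By duality, injectivity is enough. A class of degree $k\leq n$ is
{\it primitive} if it is killed by $\omega^{n-k+1}$. The Lefschetz property
implies that $M_\R$ is spanned by the products of primitive classes with
powers of $\omega$ (\cite{book}, 6.2.3).

\begin{Defi}
A polarization is a real class $\omega$ of type $(1,1)$ with the Lefschetz
property, such that every nonzero primitive $x\in M^{p,q}$, $p+q=k\leq n$,
satisfies
\begin{equation}\label{riemann}
(-1)^{k(k-1)/2}\,i^{p-q}\,\omega^{n-k}x\overline{x}\in\R_{>0}\,\omega^n.
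\end{equation}
\end{Defi}

As in \cite{voisin}, $\omega$ plays the role of a K\"ahler class and is not
required to be rational. Hodge structures and polarizations therefore involve
only $M_\R$, and it suffices to prove Theorems \ref{product} and
\ref{bundle} over $\R$. Coefficients are real until the end of section
\ref{sec2}.

\subsection{The derivation of a Hodge structure}

Given a Hodge structure on $M$, let $D$ act on $M^{p,q}$ as multiplication
by $i(p-q)$. The two axioms say that $D$ is a real operator and that
$$D(xy)=(Dx)y+x(Dy).$$
The eigenspaces of $D$ in $M^k_\C$ are the $M^{p,q}$. Hence the sub-Hodge
structures of $M^k$ are its $D$-stable subspaces, and the Hodge classes in
$M^{2k}$ are the classes killed by $D$.

The next lemma is the tangent space computation of \cite{voisin}, Lemma 2.4.
Written in terms of $D$, it can be used without Deligne's lemma.

\begin{lemm}\label{degreetwo}
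Let $R\subset M$ be a graded subalgebra. Suppose that
$M^2=R^2\oplus\R e_1\oplus\ldots\oplus\R e_l$, where $1,e_1,\ldots,e_l$ are
linearly independent over $R$. Then $D(R^2)\subset R^2$.
\end{lemm}
{\bf Proof.} Let $x\in R^2$, and write $Dx=y+\sum_jt_je_j$ with $y\in R^2$
and $t_j\in\R$. Take the largest $m\geq0$ with $x^m\not=0$. Differentiating
$x^{m+1}=0$ gives $x^my+\sum_jt_jx^me_j=0$, so all the $t_j$ vanish.
\cqfd

\section{The stability theorems}\label{sec2}

\subsection{Products}

{\bf Proof of Theorem \ref{product}.} Let $\dim M=2n$ and let $\omega$ be the
polarization. The hypothesis gives $M^2=A^2\oplus B^2$; write $\omega=a+b$
accordingly. As $\omega^n\not=0$, some monomial $a^sb^t$ with $s+t=n$ is
nonzero. Since $\dim A+\dim B=2n$, this forces $\dim A=2s$ and $\dim B=2t$.
By Lemma \ref{degreetwo} we have $Da\in A^2$ and $Db\in B^2$. Their sum is
$D\omega=0$, so
$$Da=Db=0.$$

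Every monomial of $(a+b)^{m+t}$ is divisible by $a^m$ or by $b^{t+1}=0$.
Thus
\begin{equation}\label{binom}
a^mx=0\ \Longrightarrow\ \omega^{m+t}x=0.
\end{equation}
Taking $x\in A^k$ and $m=s-k$, we see that $a$ has the Lefschetz property on
$A$. We claim that for $k\leq s$ its primitive classes are given by
\begin{equation}\label{kernel}
A^k_{prim}=\Ker\,(a^{s-k+1}:M^k\rightarrow M).
\end{equation}
Indeed, multiplication by $a^{s-k+1}$ sends the summands
$A^j\otimes B^{k-j}$ of $M^k$ to distinct summands of $M$. It is injective
on those with $j<k$, because then $s-k+1\leq s-j$. On the remaining summand
$A^k$, its kernel is $A^k_{prim}$ by definition.

Since $Da=0$, the right hand side of (\ref{kernel}) is stable under $D$, and
hence so is $A=\sum_{r,k}a^rA^k_{prim}$. By symmetry $B$ is stable too. Thus
$A$ and $B$ are sub-Hodge structures, and by multiplicativity their tensor
product is the Hodge structure of $M$.

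Finally, let $x\in A^{p,q}$ be primitive for $a$, with $p+q=k\leq s$. It is
primitive for $\omega$ by (\ref{binom}), and
$$\omega^{n-k}x\overline{x}=\binom{n-k}{t}\,(a^{s-k}x\overline{x})\,b^t,
\qquad \omega^n=\binom{n}{t}\,a^sb^t.$$
So (\ref{riemann}) for $(M,\omega)$ gives (\ref{riemann}) for $(A,a)$, and
likewise for $(B,b)$.
\cqfd

\begin{rema}{\rm The binomial computations above are those of \cite{voisin}.
What changes is formula (\ref{kernel}), which replaces the induction. Its
mechanism, that a primitive class is killed by a power of $a$ which is
injective in lower degrees, is familiar from Blanchard's degeneration
argument \cite{blanchard}.}
\end{rema}

\subsection{Projective bundles}

{\bf Proof of Theorem \ref{bundle}.} Let $r$ be the rank of $E$. There is
nothing to prove if $r=1$, so let $r\geq2$. The algebra $M=H^*(\PP(E))$ is
free over $R=H^*(X)$ with basis $1,h,\ldots,h^{r-1}$. Writing $c_j=c_j(E)$
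and using $c_1=0$, we have
\begin{equation}\label{chern}
h^r+c_2h^{r-2}+\ldots+c_r=0.
\end{equation}
Now $D$ preserves $R^1=M^1$, and it preserves $R^2$ by Lemma
\ref{degreetwo}. Hence it preserves $R$. It acts by zero on the real line
$M^2/R^2$, because its eigenvalues are purely imaginary. So $Dh\in R^2$.

Apply $D$ to (\ref{chern}) and expand in the basis $1,h,\ldots,h^{r-1}$. The
coefficient of $h^{r-1}$ is $r\,Dh$, whence $Dh=0$. What is left is
$\sum_j(Dc_j)h^{r-j}=0$, whence $Dc_j=0$ for all $j$.
\cqfd

\section{A restriction beyond Hodge theory}\label{sec3}

\subsection{Fibrations over a torus without curves}

A holomorphic vector bundle with $c_1=0$ on a non-algebraic compact surface
has $c_2\geq0$, by a theorem of B\u{a}nic\u{a} and Le Potier \cite{blp} (see
also \cite{ef}). We need a version of this inequality for fibrations which
need not be projective bundles. We prove it directly, borrowing from that
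theory the idea of bounding the number of sections by the rank.

Besides Riemann--Roch, Serre duality and the basic properties of coherent
sheaves and their direct images \cite{gr}, we use Nakano's form of the
Kodaira vanishing theorem (\cite{nakano}, Theorem 1): {\it if a complex
manifold $V$ has a smooth plurisubharmonic exhaustion function and $L$ is a
positive line bundle on $V$, then $H^k(V,K_V\otimes L)=0$ for $k>0$.}

\begin{prop}\label{inequality}
Let $S$ be a complex torus of dimension $2$ containing no curve. Let
$f:W\rightarrow S$ be a surjective holomorphic map from a compact connected
K\"ahler manifold of dimension $d+2$. Let $L$ be a holomorphic line bundle on
$W$ such that $c_1(L)+f^*\alpha$ is a K\"ahler class for some
$\alpha\in H^{1,1}(S)_\R$. Then
$$\int_Wc_1(L)^{d+2}\leq0.$$
\end{prop}
{\bf Proof.} A meromorphic function on $S$ has no poles, so it is constant.
It follows that $h^0(S,G)\leq\rk G$ for any holomorphic vector bundle $G$.
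Indeed, take a maximal family of sections which are independent at a general
point. By Cramer's rule every section is a combination of these with
meromorphic, hence constant, coefficients.

Let $\mathcal{F}$ be a torsion free coherent sheaf on $S$. As $S$ is a smooth
surface, $G=\mathcal{F}^{**}$ is a vector bundle and $G/\mathcal{F}$ has
finite support. Since $K_S$ is trivial, Serre duality gives
\begin{equation}\label{chi}
\chi(S,\mathcal{F})\leq\chi(S,G)\leq h^0(S,G)+h^0(S,G^*)\leq2\rk\mathcal{F}.
\end{equation}

We apply this to the torsion free coherent sheaves
$\mathcal{F}_m=f_*(K_W\otimes L^m)$, $m\geq1$. Represent $\alpha$ by a
constant form. By the $\partial\overline{\partial}$-lemma, $L$ has a metric
whose Chern form is a K\"ahler form minus $f^*\alpha$. On a small ball of
$S$, the form $\alpha$ has a potential, so $L$ is positive on the inverse
image of the ball. This inverse image has a plurisubharmonic exhaustion,
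pulled back from the ball. Nakano's theorem thus gives
$R^kf_*(K_W\otimes L^m)=0$ for $k>0$, and so
$$\chi(W,K_W\otimes L^m)=\chi(S,\mathcal{F}_m)\leq2\rk\mathcal{F}_m.$$
The rank of $\mathcal{F}_m$ is $h^0(F,K_F\otimes L^m)$ for a general fibre
$F$. By Kodaira vanishing and Riemann--Roch, this is a polynomial of degree
$d$ in $m$, the same for all smooth fibres. The left hand side is
$\frac{m^{d+2}}{(d+2)!}\int_Wc_1(L)^{d+2}+O(m^{d+1})$, and we conclude by
letting $m$ tend to infinity.
\cqfd

\subsection{The example}

\begin{ex}\label{example}{\rm
Let $U=\C^2$ and $\Gamma=\Z[i]^2$. Consider the {\it real} tori $T=U/\Gamma$
and $Y=T\times T$, with coordinates $(u,v)=(u_1,u_2,v_1,v_2)$ on $Y$. We
identify cohomology classes on a torus with constant forms. Writing
$u_k=x_k+iy_k$, put
$$\theta=dx_1\wedge dx_2+dy_1\wedge dy_2\in H^2(T,\Z).$$
Let $p_1,p_2,p_3:Y\rightarrow T$ send $(u,v)$ to $u$, $v$ and $u-v$
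respectively. For a nonzero $\delta\in\Z[i]$, define five classes
$\lambda_j\in H^2(Y,\Z)$ by
$$\lambda_j=p_j^*\theta\quad(j=1,2,3),\qquad
\lambda_4+i\lambda_5=du_1\wedge dv_1+\delta\,du_2\wedge dv_2.$$
Let $L_j$ be the $C^\infty$ complex line bundle with $c_1(L_j)=\lambda_j$,
and set
$$X_\delta=\PP(L_1\oplus L_1^{-1})\times_Y\ldots\times_Y
\PP(L_5\oplus L_5^{-1}).$$}
\end{ex}

This is a compact manifold of real dimension $18$. By (\ref{chern}),
\begin{equation}\label{ring}
H^*(X_\delta,\Q)=H^*(Y,\Q)[h_1,\ldots,h_5]\,/\,
(h_1^2-\lambda_1^2,\ldots,h_5^2-\lambda_5^2).
\end{equation}
It is symplectic by Thurston's argument \cite{thurston}. Namely, unitary
connections on the $L_j$ provide a closed form of class $h_1+\ldots+h_5$
which is the product Fubini--Study form on each fibre, and one adds to it a
large multiple of a symplectic form of $Y$. Theorem \ref{main} is therefore
contained in the following statement.

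\begin{theo}\label{precise}
\begin{enumerate}
\item\label{one} $X_1$ has the structure of a complex projective manifold.
\item\label{two} For every $\delta$, the algebra $H^*(X_\delta,\R)$ is
isomorphic to $H^*(X_1,\R)$, and $H^*(X_\delta,\Q)$ carries a polarized Hodge
structure.
\item\label{three} $H^*(X_{1+i},\Q)$ is not the rational cohomology algebra
of a compact K\"ahler manifold.
\end{enumerate}
\end{theo}
{\bf Proof.} Fix a square root of $\delta$, taking $\sqrt{1}=1$, and consider
the following endomorphisms of $U$:
$$\phi(u)=(-\delta u_2,u_1),\qquad J_\delta=\phi/\sqrt{\delta},\qquad
g(u)=(u_1,\sqrt{\delta}\,u_2).$$
Then $J_\delta^2=-1$, so $J_\delta$ is a new complex structure on the real
vector space $U$. Moreover
\begin{equation}\label{conj}
gJ_\delta=J_1g,\qquad g^*\theta^2=|\delta|\,\theta^2.
\end{equation}

The structure $J_1$ has holomorphic coordinates $x_1+ix_2$ and $y_1+iy_2$. It
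makes $T$ the square of an elliptic curve, with K\"ahler form $\theta$. For
$\delta=1$ the five forms $\lambda_j$ are invariant under $J_1\oplus J_1$,
that is, of type $(1,1)$ on the abelian variety $Y$. The $L_j$ then admit
holomorphic structures, which proves \ref{one}.

The automorphism $(g\oplus g)^*$ of $H^*(Y,\R)$ takes the classes
$\lambda_4,\lambda_5$ of $X_1$ to those of $X_\delta$, and multiplies
$\lambda_j^2$ by $|\delta|$ for $j\leq3$. By (\ref{ring}) it extends to an
isomorphism $H^*(X_1,\R)\cong H^*(X_\delta,\R)$, with
$h_j\mapsto|\delta|^{1/2}h_j$ for $j\leq3$ and $h_j\mapsto h_j$ for $j=4,5$.
Transporting the Hodge decomposition and a K\"ahler class of $X_1$, we get
\ref{two}.

For \ref{three} we use two lemmas of linear algebra, proved below.

\begin{lemm}\label{rigid}
Let $I$ be a complex structure on the real vector space $U\oplus U$ for which
all the $\lambda_j^2$ have type $(2,2)$. Then $I=\pm(J_\delta\oplus J_\delta)$.
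\end{lemm}

\begin{lemm}\label{nocurve}
Let $\delta=1+i$ and let $\Gamma'\subset\Gamma_\Q$ be a lattice of $U$. Then
the torus $U/\Gamma'$, with the complex structure $J=\pm J_\delta$, contains
no curve.
\end{lemm}

Let $\delta=1+i$, and suppose that $Z$ is a compact K\"ahler manifold whose
rational cohomology algebra is identified with (\ref{ring}). It is connected,
of complex dimension $9$. Now $X_\delta$ is a tower of five $\PP^1$-bundles
over $Y$, and the cohomology of each stage is generated in degrees $1$ and
$2$. Applying Theorem \ref{bundle} from the top down, we find that the $h_j$,
and hence the $\lambda_j^2=h_j^2$, are Hodge classes on $Z$.

The Albanese map $f:Z\rightarrow\Alb Z$ is an isomorphism on $H^1$. So $f^*$
identifies $H^*(\Alb Z,\Q)$ with the exterior algebra
$H^*(Y,\Q)\subset H^*(Z,\Q)$. In particular $f^*$ is injective in top degree,
and $f$ is surjective. Dually, $\Alb Z$ is the quotient of $U\oplus U$ by a
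lattice contained in $\Gamma_\Q\oplus\Gamma_\Q$, and its complex structure is
$\pm(J_\delta\oplus J_\delta)$ by Lemma \ref{rigid}.

The image of $U\oplus0$ is thus a complex subtorus $S\subset\Alb Z$ of
dimension $2$. It has no curve by Lemma \ref{nocurve}. The structures
$J_\delta$ and $-J_\delta$ define the same orientation of $U$, so
(\ref{conj}) gives
\begin{equation}\label{positive}
\int_S\theta^2>0.
\end{equation}
By Sard's theorem we may translate $f$ so that $0$ is a regular value of
$Z\rightarrow(\Alb Z)/S$. Then $f^{-1}(S)$ is smooth of dimension $7$. The
images of its finitely many components are analytic and cover $S$, so one
component $W$ maps onto $S$.

The K\"ahler cone of $Z$ is an open cone in
$$H^{1,1}(Z)_\R=f^*H^{1,1}(\Alb Z)_\R\oplus\R h_1\oplus\ldots\oplus\R h_5.$$
It therefore contains a class $f^*\alpha+\ell$, where $\ell=\sum_jn_jh_j$ and
the $n_j$ are nonzero rational numbers. After scaling, $\ell$ is an integral
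class of type $(1,1)$, so $\ell=c_1(L)$ for a holomorphic line bundle $L$ on
$Z$. Proposition \ref{inequality} yields
\begin{equation}\label{negative}
\int_W\ell^7\leq0.
\end{equation}

Let us compute this number. On $S$ the forms $\lambda_1,\lambda_3$ restrict
to $\theta$, and $\lambda_2,\lambda_4,\lambda_5$ restrict to zero. If $\eta$
denotes the pull-back to $W$ of $\theta^2\in H^4(S,\Q)$, we thus have in
$H^*(W,\Q)$
$$h_1^2=h_3^2=\eta,\qquad h_2^2=h_4^2=h_5^2=0,\qquad\eta^2=0.$$
Put $\mu=\prod_{j=1}^5n_jh_j$. The only monomials of degree $7$ in the $h_j$
which can be nonzero on $W$ have exponents $(3,1,1,1,1)$ or $(1,1,3,1,1)$.
Also, $\eta$ kills every monomial with a repeated factor. Hence
$$\ell^7=\frac{7!}{3!}\,(n_1^2+n_3^2)\,\mu\eta,\qquad
\ell^5\eta=5!\,\mu\eta.$$
If $F$ is a smooth fibre of $W\rightarrow S$, we obtain
$$\int_W\ell^7=7(n_1^2+n_3^2)\int_W\ell^5\eta
=7(n_1^2+n_3^2)\int_S\theta^2\int_F\ell^5.$$
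This is positive, by (\ref{positive}) and because $\ell$ restricts to a
K\"ahler class on $F$. We have contradicted (\ref{negative}).
\cqfd

{\bf Proof of Lemma \ref{rigid}.} A form of type $(2,2)$ is invariant under
$I$, and so is its kernel, the space of vectors whose contraction with it
vanishes. The kernels of $\lambda_1^2,\lambda_2^2,\lambda_3^2$ are
$0\oplus U$, $U\oplus0$ and the diagonal. As in \cite{inventiones}, the
stability of these three subspaces means that $I=J\oplus J$ for a complex
structure $J$ on the real vector space $U$.

Let $j=4$ or $5$. The form $\lambda_j$ is symplectic on $U\oplus U$, being the
real or imaginary part of a nondegenerate complex bilinear form. In real
dimension $8$, exterior product with a symplectic form is injective on
$2$-forms. So, if $D$ is the derivation defined by $I$, the relation
$2\lambda_j\wedge D\lambda_j=D(\lambda_j^2)=0$ gives $D\lambda_j=0$. Thus
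$\lambda_j$ has type $(1,1)$, that is,
$$\lambda_j(Iw,w')=-\lambda_j(w,Iw').$$
Take $w=(u,0)$ and $w'=(0,v)$, and set $\beta(u,v)=u_1v_1+\delta u_2v_2$. The
equations for $j=4,5$ together read
$$\beta(Ju,v)=-\beta(u,Jv).$$
The left side is $\C$-linear in $v$ and the right side is $\C$-linear in $u$.
As $\beta$ is symmetric, $\beta(Ju,v)$ is therefore an alternating
$\C$-bilinear form on $\C^2$. It is then a complex multiple of
$\beta(\phi u,v)=\delta(u_1v_2-u_2v_1)$. Since $\beta$ is nondegenerate,
$J=c\phi$ for some $c\in\C$, and $J^2=-1$ gives $c=\pm1/\sqrt{\delta}$.
\cqfd

{\bf Proof of Lemma \ref{nocurve}.} The class of a curve $C$ would be a real
alternating form $e$ on $U$, rational on $\Gamma_\Q$ and of type $(1,1)$ for
$J$. Consider the real vector space
$$N=\{c\in\C\ :\ e(c\phi u,v)+e(u,c\phi v)=0\ \hbox{ for all }u,v\in U\}.$$
Since $\phi$ and $i\phi$ preserve $\Gamma$, it is defined by rational linear
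equations in the real and imaginary parts of $c$. It contains
$1/\sqrt{\delta}$, because $e$ has type $(1,1)$. The line through this point
has the irrational slope $-\tan(\pi/8)=1-\sqrt{2}$. Hence $N=\C$, and in
particular
$$e(iJu,v)+e(u,iJv)=0.$$

Write $U=U_+\oplus U_-$, where $U_\pm$ is the complex line on which $J=\pm i$.
On $U_\pm$ the operator $iJ$ is $\mp1$, so the last equation shows that $e$
vanishes on $U_+$ and on $U_-$. Let $\kappa_\pm$ be the pull-back to $U$ of a
constant area form on $U_\pm$, positive for $J$. Then
$\kappa=\kappa_++\kappa_-$ is a K\"ahler form for $J$, and
$e\wedge\kappa_+=e\wedge\kappa_-=0$. So $\int_C\kappa=0$, which is impossible.
\cqfd

\begin{rema}{\rm By statement \ref{two} of Theorem \ref{precise}, the classes
with the Lefschetz property form a nonempty Zariski open subset of
$H^2(X_\delta,\R)$. A small perturbation of the symplectic form of $X_{1+i}$
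therefore has the Lefschetz property as well.}
\end{rema}

\begin{thebibliography}{99}
\bibitem{bandosiu} S. Bando, Y.-T. Siu. Stable sheaves and Einstein--Hermitian
metrics, in {\it Geometry and analysis on complex manifolds}, World
Scientific (1994), 39--50.
\bibitem{blp} C. B\u{a}nic\u{a}, J. Le Potier. Sur l'existence des fibr\'es
vectoriels holomorphes sur les surfaces non-alg\'ebriques, J. reine angew.
Math. 378 (1987), 1--31.
\bibitem{blanchard} A. Blanchard. Sur les vari\'et\'es analytiques complexes,
Ann. Sci. \'Ecole Norm. Sup. 73 (1956), 157--202.
\bibitem{ef} G. Elencwajg, O. Forster. Vector bundles on manifolds without
divisors and a theorem on deformations, Ann. Inst. Fourier 32, no. 4 (1982),
25--51.
\bibitem{gr} H. Grauert, R. Remmert. {\it Coherent analytic sheaves},
Grundlehren der math. Wissenschaften 265, Springer (1984).
\bibitem{nakano} S. Nakano. Vanishing theorems for weakly $1$-complete
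manifolds, II, Publ. RIMS Kyoto Univ. 10 (1974), 101--110.
\bibitem{thurston} W. Thurston. Some simple examples of symplectic manifolds,
Proc. Amer. Math. Soc. 55 (1976), 467--468.
\bibitem{book} C. Voisin. {\it Hodge theory and complex algebraic geometry I},
Cambridge University Press (2002).
\bibitem{imrn} C. Voisin. A counterexample to the Hodge conjecture extended to
K\"ahler varieties, Int. Math. Res. Not. 2002, no. 20, 1057--1075.
\bibitem{inventiones} C. Voisin. On the homotopy types of compact K\"ahler and
complex projective manifolds, Invent. Math. 157 (2004), 329--343.
\bibitem{voisin} C. Voisin. Hodge structures on cohomology algebras and
geometry, Math. Ann. 341 (2008), 39--69. Statement numbers refer to the
preprint arXiv:math/0703523.
\end{thebibliography}
\end{document}
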